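\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tX}{\tilde X}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Semisimplicity and blow-ups by a dimension count]
{Semisimplicity and Blow-ups of Points\\ by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bayer's theorem that generic semisimplicity of
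$(p,p)$-quantum cohomology passes from a smooth projective variety to its
blow-up at finitely many points. No result on Gromov--Witten invariants of
blow-ups is assumed. The proof rests on a dimension count at a general
point, and the only curve it counts is the line through two points.
\end{abstract}

\maketitle

\section{Introduction}

Dubrovin's conjecture \cite{Dub}, as modified by Bayer and Manin \cite{BM},
relates semisimplicity of quantum cohomology to exceptional collections in
the derived category. Such collections behave well under blowing up a
point. Bayer \cite{Bay} proved the matching statement on the quantum side:
\emph{generic semisimplicity of $(p,p)$-quantum cohomology survives the
blow-up of any number of points.} This note gives a simpler proof of his
result, which is Theorem~\ref{main} below.

The original proof has two substantial inputs. One is Hu's comparison of
the invariants of a variety and its blow-up \cite{Hu}, proved with the
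symplectic gluing formula. The other is Gathmann's vanishing theorem
\cite{Gat}, proved by induction along a reconstruction algorithm. The
potential is then split into three parts, whose contributions to a limit of
the quantum product are analysed separately.

We observe that a cruder estimate is enough. A marked point carrying an
exceptional class has to map to the centre of the blow-up, and for a general
centre this imposes $\dim X$ conditions. The resulting bound holds uniformly
for all curve classes. It is exactly what is needed for the limit to exist
and for the exceptional classes to span an ideal in it. The theorem follows
because an extension of one reduced algebra by another is reduced. Apart
from the basic properties of Gromov--Witten invariants, we use only the
general formalism of Gysin maps, recalled in section~\ref{defs}.

\section{Definitions and conventions}\label{defs}

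Let $X$ be a smooth projective variety over $\C$, and let
$H_X=\bigoplus_p H^{p,p}(X)$. Choose a homogeneous basis $(\Delta_i)$ of
$H_X$, with Poincar\'e dual basis $(\Delta^i)$. Put
$\tau=\sum x_i\Delta_i$, summing over the basis elements outside
$H^{1,1}(X)$. Let $F_X=\C[[x,q]]$ be the integral domain of formal series in
the $x_i$ and in the monomials $q^\beta$, where
$\beta\in H_2(X,\Z)/\text{torsion}$ is effective or zero. The genus zero
Gromov--Witten invariants define
\[
\lla a,b,c\rra^X=\sum_{\beta}\sum_{s\ge0}\frac{q^\beta}{s!}
\langle a,b,c,\underbrace{\tau,\dots,\tau}_{s}\rangle^X_\beta,
\qquad
a\circ b=\sum_i\lla a,b,\Delta^i\rra^X\,\Delta_i .
\]
We write $QH(X)$ for the commutative associative algebra
$(F_X\otimes H_X,\circ)$. As in \cite{Bay}, it is \emph{generically
semisimple} if $\Spec QH(X)\to\Spec F_X$ is generically unramified.

A commutative algebra $A$ with a finite basis $(b_i)$, with or without unit,
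has a discriminant $\disc A=\det(\tr(b_ib_j))$, which commutes with base
change. Over an integral domain of characteristic zero,
\begin{equation}\label{reduced}
\disc A\neq0\iff A\text{ is reduced, i.\,e.\ has no non-zero nilpotents},
\end{equation}
since both conditions say that the generic fibre is a product of fields. In
particular, $QH(X)$ is generically semisimple if and only if it satisfies
these conditions.

Fix $m\ge3$. We write $M(Y)=\coprod_\beta M(Y,\beta)$ for the stack of
$m$-pointed genus zero stable maps to a smooth projective variety $Y$.
Statements about cycles on it are to be read one class $\beta$ at a time,
and Chow groups have rational coefficients. The virtual class \cite{Beh,BF}
has dimension $c_1(Y)\cdot\beta+\dim Y+m-3$. If $Y$ is a product of
projective spaces, then $M(Y)$ is smooth and $[M(Y)]^\vir=[M(Y)]$.

A morphism $g\colon S\to T$ of Deligne--Mumford stacks has Gysin maps
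$g^!\colon A_*(T')\to A_*(S\times_TT')$, for all $T'\to T$, in each of the
following cases.
\begin{itemize}
\item $S$ and $T$ are smooth. Then $g^![T]=[S]$, and $g^!$ is flat pull-back
on the open set where $g$ is smooth.
\item $g$ is a closed embedding whose normal cone lies in a vector bundle
$\NN$. Then, for integral $V$ and with $s$ denoting the Segre class,
\begin{equation}\label{segre}
g^![V]=\{c(\NN)\cap s(S\times_TV,V)\}_{\dim V-\operatorname{rk}\NN}.
\end{equation}
\end{itemize}
These maps commute with push-forward along closed embeddings, with flat
pull-back, and with one another \cite[Theorems 4.1 and 4.3]{Man}.

Finally, let $Y\subset Y'$ be smooth projective varieties. Suppose that the
normal bundle $N$ is \emph{convex}: $H^1(C,f^*N)=0$ for all genus zero
stable maps $f\colon C\to Y$. Then the normal cone of the closed embedding
$g\colon M(Y)\to M(Y')$ lies in the bundle with fibres $H^0(C,f^*N)$, and
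\begin{equation}\label{funct}
[M(Y)]^\vir=g^![M(Y')]^\vir .
\end{equation}
This is the functoriality of virtual classes (\cite[Theorem 4.8]{Man}, see
also \cite{KKP}), applied to the obstruction theories over the stack of
prestable curves that come from $0\to T_Y\to T_{Y'}|_Y\to N\to0$.

\section{Blow-ups and semisimplicity}

\subsection{The theorem and earlier work}

\begin{Thm}[Bayer]\label{main}
Let $X$ be a smooth projective variety such that $QH(X)$ is generically
semisimple. If $\tX$ is obtained from $X$ by blowing up finitely many
points, then $QH(\tX)$ is generically semisimple.
\end{Thm}

Several of the ideas below come from earlier work. The rescaling in
section~\ref{proof} is the one in \cite{Bay}, which builds on \cite{BM}.
Gomez Saltachin \cite{GS} expresses the limit in terms of discriminants in
his version of the theorem for orbifold surfaces, where the geometric input
comes from the degeneration formula.

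For $\beta\ne0$, the assertions of Proposition~\ref{count} follow from
\cite{Hu,Gat}. The work closest to our proof of them is Lai's \cite{Lai}. He
shows that the obstruction theories of $\tX$ and $X$ are compatible, moves
the centre into general position, and derives comparison and vanishing
theorems from the virtual normal cones. Manolache \cite[Section 5.3]{Man}
treats blow-ups with virtual pull-backs. We combine these two ideas, applying
them to a single cycle that represents the virtual class. Our contribution is
the reduction of the theorem to one uniform bound, together with the short
proofs of the bound and of the reduction.

Much more is known by heavier methods: see \cite{LY} for identities of
virtual cycles obtained by localization, and \cite{Iri} for the
decomposition of the quantum $D$-module of an arbitrary smooth blow-up.

\subsection{Notation for the blow-up}

By induction it suffices to treat the blow-up $\pi\colon\tX\to X$ of one
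point $y$. We may assume $n=\dim X\ge2$. Let $E\cong\PP^{n-1}$ be the
exceptional divisor, $e$ the class of a line in $E$, and $h=-[E]$. Then
$h|_E$ is the hyperplane class, and $\int h^n=-1$. Omitting $\pi^*$ from the
notation, we have an orthogonal decomposition
\[
H_{\tX}=H_X\oplus(\C h\oplus\dots\oplus\C h^{n-1}).
\]
We write $\beta+de$ for the curve class on $\tX$ which has push-forward
$\beta$ and on which $h$ has degree $d$. Since $c_1(\tX)=c_1(X)+(n-1)h$, the
virtual dimension of $M(\tX,\beta+de)$ exceeds that of $M(X,\beta)$ by
$(n-1)d$.

Composing with $\pi$ and stabilizing gives a morphism
$\phi\colon M(\tX)\to M(X)$. It is an isomorphism over the open substack
$M^\circ\subset M(X)$ of maps whose image misses $y$, and $d=0$ there.

\subsection{The dimension count}

\begin{Prop}\label{count}
Let $m\ge3$, let $a_i\in H^*(X)$, and let $\beta$ be any curve class on $X$,
possibly zero.
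\begin{enumerate}
\item[(a)] The invariant $\langle a_1,\dots,a_m\rangle^{\tX}_{\beta+de}$
vanishes for $d>0$, and equals $\langle a_1,\dots,a_m\rangle^X_\beta$ for
$d=0$.
\item[(b)] If $l\ge1$ and $k_1,\dots,k_l\ge1$, then
$\langle h^{k_1},\dots,h^{k_l},a_{l+1},\dots,a_m\rangle^{\tX}_{\beta+de}$
vanishes unless
\[
k_1+\dots+k_l-(n-1)d\ \ge\ n .
\]
\end{enumerate}
\end{Prop}

The next lemma allows us to argue as if $M(X)$ had the expected dimension.

\begin{Lem}\label{pull}
For locally closed $W\subset M(X)$ there are homomorphisms
$\phi^!\colon A_*(W)\to A_*(\phi^{-1}W)$, raising dimension by $(n-1)d$ in
class $\beta+de$, which commute with push-forward along closed embeddings
and with restriction to open substacks. They satisfy
$\phi^![M(X)]^\vir=[M(\tX)]^\vir$, and $\phi^!$ is the identity if
$W\subset M^\circ$.
\end{Lem}

\begin{proof}[Proof of the proposition]
Represent $[M(X,\beta)]^\vir$ by a cycle $\xi$, of dimension $v$ and with
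support $W$. The blow-ups of $X$ at its various points form the smooth
projective family $\mathrm{Bl}_{\mathrm{diag}}(X\times X)\to X$. By
deformation invariance, the numbers in the proposition do not depend on $y$.
So we may choose $y$ \emph{after} $\xi$. For general $y$:
\begin{itemize}
\item the fibre $W_y$ of $\ev_1\colon W\to X$ is empty or has dimension at
most $v-n$;
\item $W\cap M^\circ$ is dense in $W$. Indeed, pick one stable map in each
irreducible component of $W$; as $n\ge2$, their images miss a general $y$.
\end{itemize}
Let $\tilde\xi\in A_{v+(n-1)d}(\phi^{-1}W)$ be the part of $\phi^!\xi$ in
class $\beta+de$. By the lemma it represents $[M(\tX,\beta+de)]^\vir$. The
classes $\ev_i^*a_i$ are pulled back along $\phi$, so by the projection
formula it is enough to compute push-forwards to $W$.

(a) The class $\phi_*\tilde\xi$ lies in $A_{v+(n-1)d}(W)$, which is zero for
$d>0$. For $d=0$ it is a linear combination of the components of $W$. It
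agrees with $\xi$ on the dense open substack $W\cap M^\circ$, hence equals
$\xi$.

(b) Intersecting with $\ev_1^*h=-\ev_1^*[E]$ gives a class supported on
$\ev_1^{-1}(E)$, and $\pi(E)=\{y\}$. Therefore
$\phi_*\bigl(\prod_{i\le l}\ev_i^*h^{k_i}\cap\tilde\xi\,\bigr)$ comes from a
class on $W_y$, of dimension $v+(n-1)d-\sum k_i$. It vanishes if this number
exceeds $v-n$.
\end{proof}

\begin{proof}[Proof of the lemma]
Choose embeddings $X\subset\PP$ and $\tX\subset\PP'$ into projective spaces.
The inclusions $\tX\subset X\times\PP'\subset\PP\times\PP'$ give a diagram
\[
\xymatrix{
M(\tX)\ar[r]^-{\kappa}\ar[dr]_{\phi}
 & M(X\times\PP')\ar[r]^-{\iota'}\ar[d]
 & M(\PP\times\PP')\ar[d]^{\rho}\\
 & M(X)\ar[r]^-{\iota} & M(\PP).
}
\]

All three horizontal maps come from embeddings with convex normal bundle. To
see this, note that the functor $H^1(C,f^*(-))$ is right exact and kills
$\OO$, so it kills every globally generated sheaf. The bundle $N_{X/\PP}$ is
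globally generated. The normal bundle $N$ of $\tX$ in $X\times\PP'$ sits in
an exact sequence
\[
T_{\PP'}|_{\tX}\longrightarrow N\longrightarrow
\coker(T_{\tX}\to\pi^*T_X)\longrightarrow0 .
\]
Both outer terms are globally generated, the cokernel being the universal
quotient bundle on $E$ \cite[Lemma 15.4]{Ful}.

Since $\rho$ is a morphism of smooth stacks, we can define
$\phi^!=\kappa^!\rho^!$. This has the stated compatibilities, and it shifts
dimension by the difference of the virtual dimensions. The contraction $c$
that stabilizes a map satisfies $c_*\OO=\OO$. Hence the square is cartesian,
and the bundle attached to $\iota'$ is the pull-back of the one attached to
$\iota$. So $\iota'^{\,!}=\iota^!$ by \eqref{segre}, and three applications
of \eqref{funct} give
\begin{align*}
[M(\tX)]^\vir&=\kappa^!\iota^![M(\PP\times\PP')]
=\kappa^!\iota^!\rho^![M(\PP)]\\
&=\kappa^!\rho^!\iota^![M(\PP)]=\phi^![M(X)]^\vir .
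\end{align*}

Now let $V\subset M^\circ$ be integral. Then $\phi^{-1}V$ is a section of
$\rho^{-1}V\to V$. Near this section $\rho$ contracts no component of the
curves, and only forgets a map to $\PP'$. As $T_{\PP'}$ is convex, $\rho$ is
smooth there. So $\rho^![V]=[\rho^{-1}V]$ near the section, and the section
is regularly embedded. Because $d=0$, formula \eqref{segre} picks out the
leading term of its Segre class, which gives $\phi^![V]=[\phi^{-1}V]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Extend the coefficients of $F_X=\C[[x,q]]$ to obtain the rings
\[
B=\C[z][[x,q]]\ \subset\ R=\C((z^{-1}))[[x,q]],\qquad B/zB=F_X .
\]
Let $\sigma\colon F_{\tX}\to R$ be the homomorphism that fixes the $x_i$,
kills the coordinates of $h^2,\dots,h^{n-1}$, and sends $q^{\beta+de}$ to
$z^{-(n-1)d}q^\beta$. It is well defined: $\omega+h$ is ample for a suitable
divisor $\omega$ on $X$, so effective classes have $d\ge-\omega\cdot\beta$.

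The algebra $R\otimes_\sigma QH(\tX)$ has an $R$-basis consisting of the
$\Delta_i$ and the elements
\[
u_k=z^kh^k\qquad(1\le k\le n-1).
\]
Let $L$ be the $B$-span of this basis.

\begin{Lem}\label{limit}
The module $L$ is closed under $\circ$. In the $F_X$-algebra $L/zL$, the
$u_k$ span a reduced ideal $I$, and the quotient by $I$ is $QH(X)$.
\end{Lem}

The theorem follows at once. As $QH(X)$ is reduced, a nilpotent element of
$L/zL$ lies in $I$, and is therefore zero. By \eqref{reduced}, $\disc L$ is
non-zero modulo $z$. But
\[
\disc L=z^{n(n-1)}\,\sigma\bigl(\disc QH(\tX)\bigr),
\]
so $\disc QH(\tX)\neq0$, as required.

\begin{proof}[Proof of the lemma]
Write $\lla a,b,c\rra$ for the $R$-trilinear form obtained by applying
$\sigma$ to $\lla a,b,c\rra^{\tX}$. The basis dual to $(\Delta_i,u_k)$ is
$(\Delta^i,-z^{-n}u_{n-k})$, so
\begin{equation}\label{product}
a\circ b=\sum_i\lla a,b,\Delta^i\rra\,\Delta_i
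-z^{-n}\sum_{k=1}^{n-1}\lla a,b,u_{n-k}\rra\,u_k .
\end{equation}
After applying $\sigma$, all insertions of $\tau$ come from $X$. A term of
class $\beta+de$ whose exceptional arguments are $u_{k_1},\dots,u_{k_l}$
carries the power $z^{k_1+\dots+k_l-(n-1)d}$. Thus Proposition~\ref{count}
says that
\begin{align*}
\lla a,b,c\rra&\in\lla a,b,c\rra^X+zB &&\text{for } a,b,c\in H_X,\\
\lla a,b,u_k\rra&\in z^nB &&\text{for } a,b\in L .
\end{align*}
Hence all coefficients in \eqref{product} lie in $B$ when $a,b\in L$. Modulo
$z$, the first sum vanishes if $b$ is one of the $u_k$, and it is the quantum
product of $X$ if $a,b\in H_X$. So $I$ is an ideal with quotient $QH(X)$.

To prove that $I$ is reduced, it suffices by \eqref{reduced} to show that
$\disc I$ has non-zero constant term. We may therefore set $x_i=0$, and
$q^\beta=0$ for $\beta\ne0$. By \eqref{product}, the coefficient of $u_k$ in
$u_1\circ u_j$ is then $-\langle h,h^j,h^{n-k}\rangle^{\tX}_{de}$ if
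$k=j+1-(n-1)d$ for some $d\ge0$, and zero otherwise. There are two cases.
\begin{itemize}
\item If $j<n-1$, then $d=0$ and $k=j+1$. The invariant is $\int h^n=-1$.
\item If $j=n-1$, then $d=1$ and $k=1$. By the divisor axiom the invariant is
$\langle h^{n-1},h^{n-1}\rangle^{\tX}_e$. Curves of class $e$ are lines in
$E$. They are unobstructed, having normal bundle
$\OO(1)^{\oplus(n-2)}\oplus\OO(-1)$. So the invariant counts the lines
through two points of $E$, and equals $1$.
\end{itemize}
We obtain $u_1\circ u_j=u_{j+1}$ for $j<n-1$, and $u_1\circ u_{n-1}=-u_1$.
The specialization of $I$ is thus the ideal $(u)$ in $\C[u]/(u^n+u)$. It is
reduced because $u^n+u$ has simple roots, so its discriminant is non-zero.
\end{proof}

\subsection{Further remarks}

The case $X=\PP^n$ illustrates the limit. Let $H$ be the hyperplane class and
$\ell$ the class of a line. The small quantum cohomology of $\tX$ has the
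familiar relations $(H+h)^n=-q^eh$ and $Hh=-q^{\ell-e}$. In terms of $u=zh$
they read
\[
(zH+u)^n=-u,\qquad Hu=-z^nq^\ell .
\]
As $z\to0$, there are $n-1$ solutions with $u^{n-1}\to-1$. The other $n+1$
have $u\sim-z^nH^n$, and recover the relation $H^{n+1}=q^\ell$ of $\PP^n$.

For $\beta\ne0$, Gathmann's theorem improves the bound $n$ in
Proposition~\ref{count}(b) to $n+l-1$. The improvement fails for $\beta=0$.
Its effect would be to show that the product on $I$ is independent of $x$ and
$q$, which the proof does not need.

Hodge types played no role in the argument. It applies word for word with the
whole even cohomology in place of $H_X$.

\section{Relation to Dubrovin's conjecture}

The conjecture of \cite{BM} predicts that $QH(X)$ is generically semisimple
precisely when $D^b(X)$ contains an exceptional collection of length
$\dim H_X$. Blowing up a point raises $\dim H_X$ by $n-1$. By Orlov's theorem
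\cite{Orl}, it also lengthens any exceptional collection by the $n-1$ objects
$\OO_E(-n+1),\dots,\OO_E(-1)$. So, as observed in \cite{Bay}, if $X$ has both
properties then so does $\tX$, whether or not it is Fano. In the proof above,
the counterparts of the new objects are the $n-1$ non-zero roots of $u^n+u$.

\end{document}
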